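\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cL}{\mathcal{L}}

\title{\textbf{A $P$-Function Proof of Rigidity for the Critical\\ Biharmonic Equation on Complete Manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider positive solutions of
\[
\Delta^2u=u^{\frac{n+4}{n-4}}
\]
on complete non-compact manifolds with $\Ric\geqslant0$ and dimension $n\geqslant5$. Li, Wu and Zhou proved that a solution of finite energy exists only on Euclidean space, where it is a standard bubble. We give a short proof which is the same in every dimension. The Li--Yau inequality replaces the Bernstein and continuity arguments, and one scalar function, subharmonic for a weighted Laplacian, replaces the invariant tensors. Together with a comparison argument of He--Sun--Wang and Wei, this function also shows that the energy assumption can be dropped.
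\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a connected Riemannian manifold which is complete and non-compact, with $n\geqslant5$ and $\Ric\geqslant0$. Our subject is the equation
\begin{equation}\label{eq}
\Delta^2u=u^{\frac{n+4}{n-4}},\qquad u\in C^\infty(M),\qquad u>0.
\end{equation}
On $\mathbb R^n$ it governs the extremals of the second-order Sobolev inequality, and it says that the conformal metric $u^{4/(n-4)}g$ has constant positive $Q$-curvature. It is solved there by the bubbles
\begin{equation}\label{bubble}
u(x)=\frac{\left[\lambda^2n(n-4)(n^2-4)\right]^{\frac{n-4}{8}}}{\left(1+\lambda|x-x_0|^2\right)^{\frac{n-4}{2}}},
\qquad \lambda>0,\quad x_0\in\mathbb R^n.
\end{equation}

Our first aim is a short proof of the main theorem of Li--Wu--Zhou \cite{LWZ26}.

\begin{theorem}\label{thm:finite}
Equation \eqref{eq} has a solution $u\in L^{\frac{2n}{n-4}}(M)$ if and only if $(M,g)$ is isometric to $\mathbb R^n$. Every such solution is of the form \eqref{bubble}.
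\end{theorem}

With one more lemma, the method needs no condition at infinity.

\begin{theorem}\label{thm:general}
If $u$ is any solution of \eqref{eq}, then $(M,g)$ is isometric to $\mathbb R^n$ and $u$ is of the form \eqref{bubble}.
\end{theorem}

We have not found Theorem \ref{thm:general} in the literature. It contains the variants of Theorem \ref{thm:finite} in \cite{LWZ26}, namely the case $n=5$ with $\limsup_{x\to\infty}\Delta u\leqslant0$, and the results under growth or decay conditions on $u$ or on its energy in balls.

For the second-order equation $-\Delta u=u^p$, Gidas--Spruck \cite{GS81} settled the subcritical range on manifolds with $\Ric\geqslant0$, and Caffarelli--Gidas--Spruck \cite{CGS89} the critical case on $\mathbb R^n$. Critical rigidity on manifolds was obtained in low dimensions or under conditions at infinity by Fogagnolo--Malchiodi--Mazzieri \cite{FMM23}, Catino--Monticelli \cite{CM22} and Ciraolo--Farina--Polvara \cite{CFP24}. The last of these works uses a $P$-function, that is, a subsolution which is constant on bubbles. He--Sun--Wang \cite{HSW26} have now removed all such restrictions. Wei \cite{Wei26} gave a short form of their argument which allows a subharmonic coefficient.

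For the fourth-order equation, Lin \cite{Lin98} classified the solutions on $\mathbb R^n$ by moving planes. V\'etois \cite{Vet24} treated closed Einstein manifolds by an integral identity of Obata type; see also Case \cite{Cas24}. On non-compact manifolds, Ma--Wu--Wu \cite{MWW25} studied subcritical exponents, and \cite{LWZ26} carries their method to the critical one. That proof uses two continuity arguments based on Bernstein's technique, a combination of seven divergence identities, and separate integral estimates for $n=5$, $n=6$ and $n\geqslant7$.

Our main observation is that \eqref{eq} has a $P$-function as well. For suitable dimensional constants $c_1,c_2>0$, the function
\[
\Phi=c_1u^{-\frac{n-2}{n-4}}(-\Delta u)-c_2u^{\frac{2}{n-4}}
\quad\text{satisfies}\quad
\Phi>0,\qquad \operatorname{div}\Big(u^{\frac{2(n-2)}{n-4}}\nabla\Phi\Big)\geqslant0 .
\]
Its weighted $L^2$ norm is controlled by the energy, so Theorem \ref{thm:finite} follows from one Caccioppoli inequality.

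We write $B(x,R)$ for the closed geodesic ball, fix $o\in M$, and put $r=d(o,\cdot)$ and $B_R=B(o,R)$. Constants $C$ do not depend on $R$. By Laplacian comparison, any distance function $\rho=d(x,\cdot)$ satisfies, in the sense of distributions,
\begin{equation}\label{comparison}
\Delta\rho^2\leqslant2n\ \text{ on }M,\qquad
\Delta\rho^{-a}\geqslant a(a+2-n)\rho^{-a-2}\ \text{ on }M\setminus\{x\}\quad(a>0).
\end{equation}
When distance functions occur, the maximum principle is used in its weak form for locally Lipschitz functions. From now on $u$ is a solution of \eqref{eq}.

Section 2 derives a pointwise estimate from the heat kernel, Section 3 constructs $\Phi$, and Section 4 proves the two theorems. We first determine the sign of $\Delta u$. This is known on $\mathbb R^n$ \cite{Lin98}, and on $M$ under conditions at infinity \cite{LWZ26}.

\begin{proposition}\label{prop:super}
We have $\Delta u<0$ on $M$.
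\end{proposition}

\begin{proof}
Let $\delta>0$. Considering the cases $u\geqslant\delta^{(n-4)/4}$ and $u<\delta^{(n-4)/4}$, we see that $u^{\frac{n+4}{n-4}}\geqslant\delta^2u-\delta^{1+n/4}$. Hence
\[
F=\Delta u+\delta u-\delta^{n/4}\qquad\text{satisfies}\qquad\Delta F\geqslant\delta F.
\]
By \eqref{comparison}, the function $1+\frac{\delta}{2n}d(x,\cdot)^2$ satisfies the opposite inequality. So if $F(x)>0$, the maximum principle gives
\[
\max_{\partial B(x,R)}F\geqslant\Big(1+\frac{\delta R^2}{2n}\Big)F(x).
\]
Take $R=\Lambda\delta^{-1/2}$, where $1+\frac{\Lambda^2}{2n}=2^{1+n/4}$. It follows that if
\begin{equation}\label{doubling}
\Delta u(x)+\delta u(x)\geqslant2\delta^{n/4}
\end{equation}
holds for a pair $(x,\delta)$, then it holds for a pair $(x',2\delta)$ with $d(x,x')=\Lambda\delta^{-1/2}$.

Suppose that $\Delta u(x)\geqslant0$ at some point. Since $n>4$, \eqref{doubling} holds there for small $\delta$. By iteration it holds for pairs $(x_j,2^j\delta)$, $j\geqslant1$. The steps $d(x_j,x_{j+1})$ are summable, so $u(x_j)$ and $\Delta u(x_j)$ stay bounded. Since $n>4$, this contradicts \eqref{doubling} for large $j$.
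\end{proof}

\section{A Second-Order Derivative Estimate}

\subsection{Preliminaries}

Set
\[
k=\frac{n-4}{2},\qquad w=-\Delta u>0,\qquad f=u^{\frac{n+4}{n-4}}=-\Delta w.
\]
We use three classical facts about complete manifolds with $\Ric\geqslant0$.
\begin{enumerate}
\item[(a)] Non-negative harmonic functions on $M$ are constant \cite{Yau75}.
\item[(b)] The heat kernel $H(x,y,t)$ is the increasing limit of the Dirichlet heat kernels of an exhaustion. It is positive and symmetric, obeys the semigroup law, and satisfies $\int_MH(x,y,t)\,dy=1$; see \cite{Gri09}.
\item[(c)] The Li--Yau inequality holds \cite{LY86}: $\dfrac{|\nabla_xH|^2}{H}\leqslant\partial_tH+\dfrac{n}{2t}H$.
\end{enumerate}
For $\psi\geqslant0$, define $G\psi(x)=\int_0^\infty\!\int_MH(x,y,t)\psi(y)\,dy\,dt\in[0,\infty]$. Fix an exhaustion of $M$ by smooth bounded domains $\Omega_j$.

\subsection{Key Lemma}

The Riesz decomposition takes the following form on $M$.

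\begin{lemma}\label{lem:riesz}
Let $\psi>0$ be smooth and superharmonic, and let $h_j$ be the harmonic function on $\Omega_j$ with boundary values $\psi$. Then $h_j\to\inf\psi$ pointwise, and $\psi=\inf\psi+G(-\Delta\psi)$.
\end{lemma}

\begin{proof}
The maximum principle gives $\inf\psi\leqslant h_{j+1}\leqslant h_j\leqslant\psi$ on $\Omega_j$. The limit of the $h_j$ is harmonic and lies between $\inf\psi$ and $\psi$, so it equals $\inf\psi$ by (a). Moreover, $\psi-h_j$ is the Dirichlet Green potential of $-\Delta\psi$ on $\Omega_j$, which increases to $G(-\Delta\psi)$ by (b).
\end{proof}

By Proposition \ref{prop:super}, the lemma applies to $u$ and $w$, so $Gw$ and $Gf$ are finite. Since $G1=\infty$, this forces $\inf w=\inf f=0$. Using the semigroup law, we conclude that
\begin{equation}\label{rep}
\inf u=0,\qquad w=Gf,\qquad u=Gw=\int_0^\infty\!\!\int_Mt\,H(\cdot,y,t)f(y)\,dy\,dt.
\end{equation}

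\subsection{A Heat Kernel Argument}

The next estimate goes back to Fazly--Wei--Xu \cite{FWX15} on $\mathbb R^n$ and to Ma--Wu--Wu \cite{MWW25} on manifolds. On $\mathbb R^n$ it can be read off from the explicit Riesz kernel \cite{LX25,NN26}. On $M$ we let (c) take the place of that kernel. For a different use of (c) in the study of polyharmonic functions, see \cite{JLW26}.

\begin{proposition}\label{prop:gradient}
We have $|\nabla u|^2\leqslant kuw$. Equivalently, $u^{\frac{k+1}{k}}$ is superharmonic.
\end{proposition}

\begin{proof}
Multiplied by $t^2$, (c) reads $t^2|\nabla_xH|^2/H\leqslant\partial_t(t^2H)+ktH$. Therefore, for all $x$ and $y$,
\[
\int_0^\infty t^2\frac{|\nabla_xH|^2}{H}\,dt\leqslant k\int_0^\infty tH\,dt.
\]
Indeed, the boundary term at the lower end is non-positive, and if the right side is finite, then $t^2H\to0$ along a sequence $t\to\infty$. By Cauchy--Schwarz and \eqref{rep},
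\[
\Big(\iint t|\nabla_xH|f\,dy\,dt\Big)^2
\leqslant\iint t^2\frac{|\nabla_xH|^2}{H}f\,dy\,dt\cdot\iint Hf\,dy\,dt\leqslant kuw.
\]
Now \eqref{rep} and Tonelli's theorem give $|u(x)-u(x')|\leqslant\int_\gamma\sqrt{kuw}$ for every geodesic $\gamma$ from $x$ to $x'$. Let $x'\to x$.
\end{proof}

\section{$P$-Function Method}

\subsection{Construction of the $P$-Function}

Write $u=Av^{-k}$, where $A^{4/k}=k(k+1)(k+2)(k+3)=\frac{1}{16}n(n-4)(n^2-4)$. Then \eqref{eq} becomes
\begin{equation}\label{eqv}
\Delta^2v^{-k}=k(k+1)(k+2)(k+3)v^{-k-4}.
\end{equation}
Define
\[
P=\frac{1+|\nabla v|^2}{2v},\qquad S=\Delta v-nP,\qquad \Phi=2P+S,\qquad \phi=v^{-k-1}=v^{\frac{2-n}{2}}.
\]
Here $P$ is the usual $P$-function of the second-order critical equation \cite{CFP24}, and that equation reads $S=0$. We also set
\begin{gather*}
\cL\psi=\phi^{-2}\operatorname{div}(\phi^2\nabla\psi)=\Delta\psi-\frac{n-2}{v}\langle\nabla v,\nabla\psi\rangle,\\
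W=\Big|\nabla^2v-\frac{\Delta v}{n}g\Big|^2+\Ric(\nabla v,\nabla v)\geqslant0.
\end{gather*}
The chain rule gives $-\Delta v^{-a}=av^{-a-1}\big[S+(n-2a-2)P+\frac{a+1}{v}\big]$. Since $n=2k+4$, the cases $a=k,k+1,k+2$ are
\begin{align}
-\Delta v^{-k}&=k\big[\phi\Phi+(k+1)v^{-k-2}\big],\label{a0}\\
-\Delta\phi&=(k+1)v^{-k-2}\Big[S+\frac{k+2}{v}\Big],\label{a1}\\
-\Delta v^{-k-2}&=(k+2)v^{-k-3}\Big[2S-\Phi+\frac{k+3}{v}\Big].\label{a2}
\end{align}

\begin{lemma}\label{lem:identities}
Equation \eqref{eqv} is equivalent to
\begin{equation}\label{idPhi}
v\cL\Phi=\frac{n-2}{2}\,S\Big(\Phi+\frac nv\Big),
\end{equation}
and it implies
\begin{equation}\label{idS}
v^{k+1}\Delta(v^{-k}S)=\frac{n-2}{n}\,S\Big(S+\frac{n(n+4)}{4v}\Big)-2W.
\end{equation}
\end{lemma}

\begin{proof}
Apply $-\Delta$ to \eqref{a0} and use \eqref{a2}. The terms in $v^{-k-4}$ cancel, and \eqref{eqv} becomes
\[
\Delta(\phi\Phi)=(k+1)(k+2)v^{-k-3}(2S-\Phi).
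\]
Since $\phi\cL\Phi=\Delta(\phi\Phi)-\Phi\Delta\phi$, adding $\Phi$ times \eqref{a1} turns this into \eqref{idPhi}.

Next, Bochner's formula applied to $2vP=1+|\nabla v|^2$ gives
\[
v\Delta P+2\langle\nabla v,\nabla P\rangle+P\Delta v=W+\frac{(\Delta v)^2}{n}+\langle\nabla v,\nabla\Delta v\rangle.
\]
As $\Delta v=nP+S$, this says $v\cL P=W+\frac1nS\Delta v+\langle\nabla v,\nabla S\rangle$. Using $S=\Phi-2P$, \eqref{idPhi} and \eqref{a0}, we obtain
\begin{align*}
v^{k+1}\Delta(v^{-k}S)&=v\cL S+2\langle\nabla v,\nabla S\rangle+Sv^{k+1}\Delta v^{-k}\\
&=S\Big[(k+1)\Big(\Phi+\frac nv\Big)-\frac2n\Delta v-k\Big(\Phi+\frac{k+1}{v}\Big)\Big]-2W.
\end{align*}
This is \eqref{idS}, because $\Phi-\frac2n\Delta v=\frac{n-2}{n}S$ and $(k+1)(n-k)=\frac{(n-2)(n+4)}{4}$.
\end{proof}

On $\mathbb R^n$, \eqref{idS} is the relation between scalar curvature and $Q$-curvature to which Gursky--Malchiodi \cite{GM15} applied the maximum principle. A version on $M$ appears in \cite[Section 3.2]{LWZ26}.

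\subsection{A Differential Inequality}

The inequality $S\geqslant0$ below is the sharp estimate of \cite[Proposition 2.3]{LWZ26}. Here it follows from Proposition \ref{prop:gradient} by one comparison.

\begin{proposition}\label{prop:sub}
We have $S\geqslant0$. Consequently $\Phi\geqslant2P>0$ and $\cL\Phi\geqslant0$.
\end{proposition}

\begin{proof}
The function $\phi$ is a constant multiple of $u^{(k+1)/k}$. It is superharmonic by Proposition \ref{prop:gradient}, and $\inf\phi=0$ by \eqref{rep}. By \eqref{a1}, superharmonicity means $S\geqslant-\frac{n}{2v}$. Thus $\xi=-v^{-k}S$ satisfies $\xi\leqslant\frac n2\phi$, and \eqref{idS} shows that $\Delta\xi>0$ wherever $\xi>0$.

Let $h_j>0$ be the harmonic functions of Lemma \ref{lem:riesz} for $\psi=\frac n2\phi$. Then $\xi-h_j$ is non-positive on $\partial\Omega_j$ and has no positive interior maximum. Hence $\xi\leqslant h_j\to0$, so $S\geqslant0$. The last assertion follows from \eqref{idPhi}.
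\end{proof}

As in \cite{LWZ26}, we identify the manifold by Tashiro's theorem \cite{Tas65}: a complete connected manifold carrying a function with $\nabla^2v=\mu g$, for a constant $\mu>0$, is isometric to $\mathbb R^n$.

\begin{corollary}\label{cor:rigid}
If $\Phi$ is constant, then $(M,g)$ is isometric to $\mathbb R^n$ and $u$ is of the form \eqref{bubble}.
\end{corollary}

\begin{proof}
Let $\Phi\equiv2\mu>0$. Then \eqref{idPhi} gives $S\equiv0$, and \eqref{idS} gives $W\equiv0$. Hence $P\equiv\mu$ and $\nabla^2v=\mu g$. So $M=\mathbb R^n$ and $v=v(x_0)+\frac\mu2|x-x_0|^2$ for some $x_0$. From $P(x_0)=\mu$ we get
\begin{equation}\label{vbubble}
v=\frac{1+\mu^2|x-x_0|^2}{2\mu},
\end{equation}
and $u=Av^{-k}$ is \eqref{bubble} with $\lambda=\mu^2$.
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Proof of Theorem \ref{thm:finite}: The Finite Energy Case}

By \eqref{rep}, the symmetry of $H$ and Tonelli's theorem,
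\[
\int_Mw^2=\int_Mw\,Gf=\int_Mf\,Gw=\int_Mu^{\frac{2n}{n-4}}<\infty.
\]
By \eqref{a0} we have $0<\phi\Phi\leqslant w/(kA)$, so $\phi\Phi\in L^2(M)$. We now argue as in Yau's $L^2$ Liouville theorem \cite{Yau76}. Let $\eta$ be a Lipschitz cut-off supported in $B_{2R}$, with $\eta=1$ on $B_R$ and $|\nabla\eta|\leqslant1/R$. Testing $\operatorname{div}(\phi^2\nabla\Phi)\geqslant0$ with $\eta^2\Phi$ and using Cauchy--Schwarz, we find
\[
\int_M\eta^2\phi^2|\nabla\Phi|^2\leqslant4\int_M\phi^2\Phi^2|\nabla\eta|^2\leqslant\frac{C}{R^2}.
\]
Letting $R\to\infty$ shows that $\Phi$ is constant, and Corollary \ref{cor:rigid} applies.

Conversely, on $\mathbb R^n$ the function \eqref{vbubble} has $S=0$ and $\Phi=2\mu$, so it satisfies \eqref{idPhi}. Hence \eqref{bubble} solves \eqref{eq}. Its energy is finite because $u^{\frac{2n}{n-4}}=O(|x|^{-2n})$. \qed

\subsection{A Growth Estimate}

The rest of the paper is needed only for Theorem \ref{thm:general}. It adapts the argument of \cite[Proposition 5.2]{HSW26} in the form given by Wei \cite[Lemma 3.2]{Wei26}. The comparison function, the barrier, and the idea of applying the lemma first locally and then globally are taken from there. The new point is that $\Delta v$ contains the extra term $S$, and that the right side of \eqref{idPhi} absorbs it.

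Let $m$ be a constant. Wherever $\Phi\leqslant m$, \eqref{a1}, \eqref{idPhi} and $S\geqslant0$ give
\begin{equation}\label{gap}
\Delta\big(\phi(m-\Phi)\big)=(m-\Phi)\Delta\phi-\phi\cL\Phi\leqslant-\frac{n-2}{2}\,\frac{m\phi S}{v}\leqslant0.
\end{equation}

\begin{lemma}\label{lem:growth}
There are $\varepsilon,c\in(0,1)$, depending only on $n$, with the following property. If $\Phi\leqslant m$ on $B(x,T)$ and $\Phi(x)\geqslant(1-\varepsilon)m$, then some $z\in B(x,T)$ satisfies
\[
\Phi(z)\geqslant\Phi(x)\qquad\text{and}\qquad v(z)\geqslant cmT^2.
\]
\end{lemma}

\begin{proof}
Let $N=8^{n+2}(8+4^n)$ and $\varepsilon=N^{1-n}$. On $B(x,T)$ put
\[
b=2\sqrt{\frac vm},\qquad Y=b^{2-n}\Big(1-\frac\Phi m\Big)\geqslant0,\qquad\sigma=\frac{2(n-2)S}{m}\geqslant0.
\]
From $|\nabla v|^2/v\leqslant\Phi$, the identity $\Delta v=\frac n2\Phi-\frac{n-2}{2}S$, and \eqref{gap}, we get respectively
\begin{equation}\label{system}
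|\nabla b|\leqslant1,\qquad\Delta b^2=2n-2nb^{n-2}Y-\sigma,\qquad\Delta Y\leqslant-b^{-n}\sigma.
\end{equation}
Let $z$ maximize $b-\frac14d(x,\cdot)$ on the compact set $B(x,T)\cap\{\Phi\geqslant\Phi(x)\}$, and set $R=Nb(z)$. Comparing $z$ with $x$ gives $d(x,z)\leqslant4b(z)\leqslant R$. If $4R\geqslant T$, the lemma holds with $c=(8N)^{-2}$.

Suppose instead that $4R<T$, so that $B(z,3R)\subset B(x,T)$. Since $\cL\Phi\geqslant0$, there is $y\in\partial B(z,R)$ with $\Phi(y)\geqslant\Phi(z)$. By the choice of $z$,
\[
b(y)\leqslant b(z)+\frac R4\leqslant\frac R2.
\]
Let $\rho=d(z,\cdot)$. On $B(z,3R)$ we have $b\leqslant\rho+R/N\leqslant4R$, and so $b^2\leqslant\rho^2+7R^2/N$. Therefore
\[
U:=\rho^2-b^2+\frac{7R^2}{N}+(4R)^nY\geqslant(4R)^nY\geqslant0
\]
on this ball. By \eqref{comparison} and \eqref{system},
\[
\Delta U\leqslant2nb^{n-2}Y+\sigma-\Big(\frac{4R}{b}\Big)^n\sigma\leqslant2n(4R)^{n-2}Y\leqslant\frac{n}{8R^2}U.
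\]

Let $s=d(y,\cdot)$. On the annulus $\{R/8\leqslant s\leqslant2R\}\subset B(z,3R)$, consider
\[
\beta=8^{-n-1}R^2\big[(R/s)^n-2^{-n}\big].
\]
By \eqref{comparison}, $\Delta\beta\geqslant2ns^{-2}\beta\geqslant\frac{n}{8R^2}\beta$. Where $s=2R$, we have $U\geqslant0=\beta$. Where $s=R/8$, we have $\rho\geqslant7R/8$ and $b\leqslant5R/8$, so $U\geqslant3R^2/8\geqslant\beta$. Hence $U\geqslant\beta$ on the annulus. At $z$, where $s=R$, $\rho=0$ and $Y\leqslant(R/N)^{2-n}\varepsilon$, this gives
\[
8^{-n-2}R^2\leqslant\beta(z)\leqslant U(z)\leqslant\frac{7+4^n}{N}R^2,
\]
contrary to the choice of $N$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}: The General Case}

Every smooth positive superharmonic function $\psi$ on $M$ satisfies
\begin{equation}\label{lower}
\psi\geqslant c_\psi(1+r)^{2-n}\qquad\text{for some }c_\psi>0.
\end{equation}
To see this, compare $\psi$ on $B_R\setminus B_1$ with $(\min_{B_1}\psi)(r^{2-n}-R^{2-n})$, which is subharmonic by \eqref{comparison}, and let $R\to\infty$. Taking $\psi=\phi$ gives $v\leqslant C(1+r)^2$.

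We first show that $\Phi$ is bounded. For $R\geqslant1$, let $x$ maximize $(R-r)^2\Phi$ on $B_R$, and put $T=\frac\varepsilon2(R-r(x))>0$. On $B(x,T)\subset B_R$ we have
\[
\Phi\leqslant\frac{\Phi(x)}{(1-\varepsilon/2)^2}\leqslant\frac{\Phi(x)}{1-\varepsilon}.
\]
Lemma \ref{lem:growth} with $m=\Phi(x)/(1-\varepsilon)$ gives $c\Phi(x)T^2\leqslant\max_{B_R}v\leqslant CR^2$. Thus $(R-r)^2\Phi\leqslant CR^2$ on $B_R$, and letting $R\to\infty$ yields $\Phi\leqslant C$.

Now let $m=\sup_M\Phi$, and suppose that $\Phi$ is not constant. By \eqref{gap} and the strong maximum principle, $\psi=\phi(m-\Phi)$ is positive and superharmonic. For any $x$ with $\Phi(x)\geqslant(1-\varepsilon)m$, apply Lemma \ref{lem:growth} with $T=1+r(x)$. The resulting point has $1+r(z)\leqslant2T$, so \eqref{lower} gives
\[
c_\psi(2T)^{2-n}\leqslant\psi(z)\leqslant(cmT^2)^{\frac{2-n}{2}}\big(m-\Phi(x)\big).
\]
The powers of $T$ cancel. So $m-\Phi(x)$ has a positive lower bound independent of $x$, which contradicts $m=\sup_M\Phi$. Hence $\Phi$ is constant, and Corollary \ref{cor:rigid} completes the proof. \qed

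\end{document}
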